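\documentclass[pra,twocolumn,amsfonts,amsmath,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{Ultimate capacity of a parametrically amplified fiber link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much information a long lossy fiber can carry when its in-line amplifiers are arbitrary multimode Gaussian devices and the mean photon number per mode is limited to $N$ all along the fiber. To this end, we show that the last spans of the link act almost as a Gaussian measurement, and we move this measurement upstream through the amplifiers. This gives an upper bound that holds for all encodings and all receivers, even with entanglement assistance. For long links the bound is reached by coherent states, quadrature detection, and a suitable sharing of the modes between the two usual configurations of the fiber parametric amplifier. The capacity is then an explicit function of a single parameter, with an error that vanishes uniformly over the low and high signal-to-noise regimes. In particular, the best link of attenuation $\alpha L\gg N$ carries $2N\ln 2/(\alpha L)$ bits per mode, whereas the limits previously obtained under a total power constraint decay exponentially with $L$. In this regime, phase-sensitive amplification gains exactly a factor of two over the best phase-insensitive link.
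\end{abstract}

\maketitle

\section{Introduction}

Fiber parametric amplifiers are attractive for long-haul transmission because the same nonlinear fiber can be operated in two ways. In the phase-insensitive regime it amplifies both quadratures of the field and adds noise. In the phase-sensitive regime it amplifies only one quadrature, and ideally adds none~\cite{Caves,Tong}.

The combination of gain and loss has been studied from several points of view. A first group of works deals with the noise figure~\cite{Loudon,Vasilyev,McKinstrie,Ferrini,Bouasria}. In particular, Ferrini \emph{et al.}~\cite{Ferrini} described the one-pump and two-pump amplifiers by their Bloch-Messiah decomposition, and showed that one such amplifier should be placed before, rather than after, one lossy span. A second group deals with the capacity of multispan links~\cite{Jarzyna,Lukanowski}. The closest to ours is that of {\L}ukanowski, Banaszek, and Jarzyna~\cite{Lukanowski}, who optimized chains of aligned single-mode phase-sensitive amplifiers, with Gaussian signals and the same treatment for every mode. With at most $N$ photons per mode along a fiber of attenuation $\alpha L$, they found a capacity decaying approximately as $\exp[-\alpha L/(4N+1)]$. Finally, general Gaussian devices have been considered in quantum information theory. They are useless as in-line stations if the launched power is unlimited~\cite{Namiki}, and the classical capacity of any \emph{given} Gaussian channel has recently been reduced to an optimization over covariance matrices~\cite{ALG,GaoAdesso}. These results do not say which channel should be built when the power is limited at every point of the fiber.

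We answer this question for long links. The optimization runs over all Gaussian amplifiers, acting jointly on any number of modes, and over all transmitters and receivers, Gaussian or not. For spans of transmissions $\eta_j$, we find that the capacity in nats per mode is
\begin{equation}
C=\cC\!\left(\frac{N}{\Xi}\right)\left[1+O\!\left(\frac{\ln\Xi}{\Xi}\right)\right],
\quad \Xi=\sum_j\frac{1-\eta_j}{\eta_j},
\label{eq:main}
\end{equation}
where $\cC$ is the smallest concave function on $y\geq0$ lying above both
\begin{align}
f_A(y)&=-\tfrac12\ln\big(1-\e^{-1/(4y)}\big),\label{eq:fA}\\
f_B(y)&=-\ln\big(1-\e^{-1/y}\big).\label{eq:fB}
\end{align}
The constant in the error term depends only on a positive lower bound on $N$ and on the $\eta_j$.

The link that reaches Eq.~(\ref{eq:main}) combines familiar ideas: the signal droop of chains with constant output power~\cite{Sinkin,Bononi}, and the concentration of power on part of the modes, known in relay theory as bursty amplify-and-forward~\cite{ElGamal}. Our main contribution is the proof that no other Gaussian link does better. Its classical step is a majorization argument of the type used for multi-antenna relays~\cite{RongHua}. The new steps are the reduction of the quantum link to a classical chain, and an inequality giving the photon cost of each stage of that chain.

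Section~\ref{se:model} defines the link, and Sec.~\ref{se:rates} computes the rates of parametric chains. The reduction to a classical chain is carried out in Sec.~\ref{se:reduction}, and leads to the upper bound in Sec.~\ref{se:bound}. Section~\ref{se:loss} compares the two bounds and draws the consequences for loss management. Auxiliary calculations are collected in the appendices.

\section{Amplified links: matrix approach}
\label{se:model}

\subsection{Spans and stations}

We consider $m$ modes, which may be temporal, spectral, or spatial. Their quadratures $\hat x=\hat a+\hat a^\dagger$ and $\hat p=\ii(\hat a^\dagger-\hat a)$ form a vector $\hat R$ with $[\hat R_r,\hat R_s]=2\ii\Omega_{rs}$. The covariance matrix of the vacuum is thus the identity $\id$. We call a real symmetric matrix $V$ \emph{physical} if $V+\ii\Omega\geq0$. The covariance matrix of any state is physical, and the state contains on average at least $(\tr V-2m)/4$ photons.

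The link consists of $n$ spans. Span $j$ couples each mode to the vacuum with power transmission $0<\eta_j<1$, so that $V\to\eta_jV+(1-\eta_j)\id$. We write
\begin{equation}
\xi_j=\frac{1-\eta_j}{\eta_j}\leq\xi_{\max},\quad
\Xi_k=\sum_{j=1}^k\xi_j,\quad \Xi=\Xi_n .
\end{equation}

Between spans $j$ and $j+1$ there is a \emph{station}. It applies any symplectic transformation to the $m$ modes and to ancillary vacuum modes $\hat R_{\mathrm e}$, and transmits $m$ modes. Up to a fixed displacement, which plays no role below,
\begin{equation}
\hat R\to X_j\hat R+Z_j\hat R_{\mathrm e},\qquad V\to X_jVX_j^T+Y_j,
\label{eq:station}
\end{equation}
where $Y_j=Z_jZ_j^T$ obeys
\begin{equation}
Y_j\pm\ii(\Omega-X_j\Omega X_j^T)\geq0 .
\label{eq:cp}
\end{equation}
Every pair $(X_j,Y_j)$ obeying Eq.~(\ref{eq:cp}) can be realized in this way~\cite{Caruso}. This covers amplifiers with any number of undepleted pumps and idlers, phase conjugators, interferometers, and homodyne detection with linear feed-forward inside a station. The stations are connected only by the fiber.

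Two examples are the configurations of Ref.~\cite{Ferrini}. In configuration ``A'', signal and idler are degenerate, and $\hat a\to\mu\hat a+\nu\hat a^\dagger$ with $|\mu|^2-|\nu|^2=1$. Up to the Bloch-Messiah rotations, this is $\hat x\to\sqrt G\,\hat x$, $\hat p\to\hat p/\sqrt G$, with $G=(|\mu|+|\nu|)^2$. In configuration ``B'', $\hat a_s\to\mu\hat a_s+\nu\hat a_i^\dagger$. If the idler travels with the signal, the sum and difference modes form two copies of configuration ``A''. We therefore keep the label ``B'' for the case where the idler enters each amplifier in the vacuum and is then discarded. Up to a rotation, this gives $X=|\mu|\id$ and $Y=|\nu|^2\id$.

\subsection{Noise figure and capacity}

Consider a chain in configuration ``A'' fed with a coherent state. Let $G_j$ be the net power gain of $\hat x$ from the input to the entrance of span $j$. The noise of this span, referred to its entrance, is $\xi_j$, so that the homodyne noise figure is
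\begin{equation}
\mathrm{NF}=1+\sum_j\xi_j/G_j .
\label{eq:NF}
\end{equation}
For one span, $G_1=G$ and $G_1=1$ give the two orderings compared in Ref.~\cite{Ferrini}. The parameter $1+\Xi$ is the noise figure when each amplifier just compensates the preceding span.

The noise figure alone cannot select a best link. It tends to one when the gains, and hence the powers, are unbounded, and it does not count how many quadratures carry a signal. We therefore limit the power and maximize the information rate.

A code consists of a choice of stations, of input states labeled by a uniformly distributed message $M$, and of a measurement on the output field $F$. The states and the measurement are arbitrary. We require that the photon number at the entrance of each span, noise included and averaged over messages, be at most $mN$. The covariance matrix $V_j$ of the average state entering span $j$ then obeys
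\begin{equation}
\tr V_j-2m\leq4mN .
\label{eq:budget}
\end{equation}
The capacity $C$ is the supremum of the rates, in nats per mode, for which the error probability can be made to vanish as $m\to\infty$. We denote it by $C_E\geq C$ if the receiver also holds a system $Q$ entangled beforehand with the transmitter. The state of $Q$ alone is independent of $M$.

\section{Rates of parametric chains}
\label{se:rates}

We first use coherent states with Gaussian modulation. If the signal represents a fraction $\rho^2$ of the variance of a measured quadrature, Shannon's formula gives the rate $-\frac12\ln(1-\rho^2)$. It is convenient to define the increasing function
\begin{equation}
h(a)=-\tfrac12\ln\big(1-\e^{-1/a}\big),\qquad h(0)=0,
\end{equation}
so that $f_A(y)=h(4y)$ and $f_B(y)=2h(y)$.

\subsection{Configuration ``A'': One Quadrature}

We modulate $\hat x$ only, with total variance $v=4N+1$. After span $j$, the gain $v/(\eta_jv+1-\eta_j)\geq1$ restores this variance. The variance of $\hat p$ never exceeds one, so the photon constraint is satisfied. Each span multiplies the signal fraction by $v/(v+\xi_j)$, and homodyne detection yields
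\begin{equation}
\rho_A^2=\frac{4N}{4N+1}\prod_j\frac{4N+1}{4N+1+\xi_j}\geq\e^{-(1+\Xi)/(4N)} .
\label{eq:rhoA}
\end{equation}
The rate is thus at least $f_A[N/(1+\Xi)]$.

\subsection{Configuration ``B'': Two Quadratures}

We now modulate both quadratures equally. The gain $|\mu|^2=(N+1)/(\eta_jN+1)$ restores the photon number to $N$. Heterodyne detection gives, for each quadrature,
\begin{equation}
\rho_B^2=\frac{N}{N+1}\prod_j\frac{N+1}{N+1+\xi_j}\geq\e^{-(1+\Xi)/N} .
\label{eq:rhoB}
\end{equation}
The rate is at least $f_B[N/(1+\Xi)]$. Equations~(\ref{eq:rhoA}) and (\ref{eq:rhoB}) are droop formulas~\cite{Bononi} for chains of the kind studied in Refs.~\cite{Lukanowski,Jarzyna}.

\subsection{Sharing the photons between configurations}

The modes may be divided into groups, each with its own configuration and photon number, provided that the average is $N$. Some modes may be left dark. Since the rates add, we obtain
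\begin{equation}
C\geq\cC\!\left(\frac{N}{1+\Xi}\right).
\label{eq:lower}
\end{equation}
The concave envelope is computed in Appendix~\ref{app:envelope}:
\begin{equation}
\cC(y)=\begin{cases}
2(\ln2)^2\,y, & 0\leq y\leq y_1,\\
f_A(y), & y_1\leq y\leq y_2,\\
f_A(y_2)+\lambda_*(y-y_2), & y_2\leq y\leq y_3,\\
f_B(y), & y\geq y_3 .
\end{cases}
\label{eq:envelope}
\end{equation}
Here $y_1=1/(4\ln2)$. The third line is the common tangent to $f_A$ and $f_B$, for which $\lambda_*\simeq0.22$, $y_2\simeq2.2$, and $y_3\simeq4.0$.

Note that the photons need not be unevenly distributed over the modes of the fiber. One can apply a discrete Fourier transform to the modes before each span and undo it afterwards. This leaves the link unchanged and, the modulated modes being independent and centered, gives every mode the same mean photon number.

\section{Reduction to a classical chain}
\label{se:reduction}

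We turn to an arbitrary code, of rate $\mathcal R$ and error probability $P_{\mathrm{err}}$. The Fano and Holevo inequalities~\cite{HolevoBook} give
\begin{equation}
(1-P_{\mathrm{err}})\,m\mathcal R\leq\ln2+I(M\!:\!FQ),
\label{eq:fano}
\end{equation}
where $I$ is the quantum mutual information. In this section we bound $I(M\!:\!FQ)$ by a classical quantity. We may assume that every $X_j$ is invertible (Appendix~\ref{app:singular}).

For a physical matrix $\Gamma$, we call \emph{$\Gamma$-measurement} the measurement whose elements are proportional to the displaced Gaussian states of covariance $\Gamma$. For any input state, the distribution of its outcome is the Wigner function convolved with a Gaussian of covariance $\Gamma$. Heterodyne detection corresponds to $\Gamma=\id$. Gaussian channels and measurements are determined by their action on first and second moments. The identities between them that we use below therefore hold for all input states, including those entangled with $Q$.

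\subsection{The last spans as a measurement}

Choose $1\leq k<n$ such that
\begin{equation}
\tau=\prod_{j>k}\eta_j<\tfrac12,\qquad\text{and set}\quad\epsilon=\frac{2\tau}{1-2\tau}.
\label{eq:tau}
\end{equation}
We call \emph{tail} everything that follows span $k$. We cut the tail, inside a span if necessary, into two parts whose fiber transmissions are $1/2$ and $2\tau$. They act as $V\to T_aVT_a^T+Y_a$ and $V\to T_bVT_b^T+Y_b$. Whatever the stations, one has (Appendix~\ref{app:noise})
\begin{equation}
Y_a+\ii T_a\Omega T_a^T\geq0,\qquad (1+\epsilon)Y_b+\ii\Omega\geq0 .
\label{eq:tail}
\end{equation}
Hence $\Gamma_k=T_a^{-1}Y_aT_a^{-T}$ and $(1+\epsilon)Y_b$ are both physical.

Let $F'$ be the output field after an extra random Gaussian displacement of covariance $\epsilon Y_b$. The tail then acts as
\begin{equation}
V\to T_bT_a(V+\Gamma_k)T_a^TT_b^T+(1+\epsilon)Y_b .
\end{equation}
This channel can be realized by performing the $\Gamma_k$-measurement at the end of span $k$, with outcome $W$, and preparing a Gaussian state of mean $T_bT_aW$ and covariance $(1+\epsilon)Y_b$. By data processing, $I(M\!:\!F'Q)\leq I(M\!:\!WQ)$.

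We show in Appendix~\ref{app:extra} that the extra displacement destroys at most $2m\,g(\epsilon/4)$ nats, where $g(x)=(x+1)\ln(x+1)-x\ln x$. Therefore
\begin{equation}
I(M\!:\!FQ)\leq I(M\!:\!WQ)+2m\,g(\epsilon/4).
\label{eq:step1}
\end{equation}

\subsection{Moving the measurement upstream}

A station followed by the $\Gamma_{j+1}$-measurement is equivalent to the $\Gamma_j$-measurement performed before the station, with the outcome multiplied by $X_j$, where
\begin{equation}
\Gamma_j=X_j^{-1}(\Gamma_{j+1}+Y_j)X_j^{-T}.
\label{eq:pull}
\end{equation}
This matrix is physical if $\Gamma_{j+1}$ is. Indeed, $X_j(\Gamma_j+\ii\Omega)X_j^T$ is the sum of $\Gamma_{j+1}+\ii\Omega$ and of the matrix in Eq.~(\ref{eq:cp}) with the lower sign. Equation~(\ref{eq:pull}) thus defines physical matrices $\Gamma_{k-1},\dots,\Gamma_1$.

For a span, we use the identity
\begin{equation}
\frac{\eta_jV+(1-\eta_j)\id+\Gamma_j}{\eta_j}=V+\Gamma_j+\xi_j(\id+\Gamma_j).
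\end{equation}
Up to a factor $\sqrt{\eta_j}$, measuring after the span is the same as measuring before it and adding classical noise of covariance $\xi_j(\id+\Gamma_j)$.

The outcome $W$ can consequently be generated as follows. We perform the $\Gamma_1$-measurement at the input of the link, with outcome $U_1$, and then set
\begin{equation}
U_j'=U_j+D_j,\qquad U_{j+1}=\sqrt{\eta_j}\,X_jU_j',
\label{eq:chain}
\end{equation}
and $W=\sqrt{\eta_k}\,U_k'$. The $D_j$ are independent Gaussian vectors of covariance $\xi_j(\id+\Gamma_j)$. By induction, $U_j$ is distributed as the outcome of the $\Gamma_j$-measurement at the entrance of span $j$ of the actual link. The covariances of $U_j$ and $U_j'$ are therefore
\begin{equation}
\Sigma_j=V_j+\Gamma_j,\qquad\Sigma_j'=\Sigma_j+\xi_j(\id+\Gamma_j).
\end{equation}
Since $M$ and $Q$ are uncorrelated, and $W$ is produced from $U_1$ with independent noise, we have
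\begin{equation}
I(M\!:\!WQ)\leq I(MQ\!:\!W)\leq I(U_1\!:\!U_k').
\label{eq:step2}
\end{equation}

\section{Upper bound on the capacity}
\label{se:bound}

\subsection{Singular value decomposition}

Equation~(\ref{eq:chain}) gives $U_k'$ as a linear function $AU_1$ plus independent Gaussian noise. A Gaussian distribution maximizes the entropy at fixed covariance, so that
\begin{equation}
I(U_1\!:\!U_k')\leq-\tfrac12\ln\det(\id-KK^T),
\end{equation}
with $K=\Sigma_k'^{-1/2}A\Sigma_1^{1/2}$. This matrix factorizes as
\begin{equation}
K=K_kO_{k-1}K_{k-1}\cdots O_1K_1,
\end{equation}
where $K_j=\Sigma_j'^{-1/2}\Sigma_j^{1/2}$ and where $O_j=\sqrt{\eta_j}\,\Sigma_{j+1}^{-1/2}X_j\Sigma_j'^{1/2}$ is orthogonal. The squared singular values of $K_j$ are $s_{j,i}/(s_{j,i}+\xi_j)$, where $s_{j,1}\geq\dots\geq s_{j,2m}>0$ are the eigenvalues of
\begin{equation}
S_j=(\id+\Gamma_j)^{-1/2}(V_j+\Gamma_j)(\id+\Gamma_j)^{-1/2}.
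\end{equation}

Horn's inequality states that the product of the $l$ largest singular values is submultiplicative~\cite{MOA}. The decreasingly ordered singular values $\sigma_i$ of $K$ thus obey, for every $l$,
\begin{equation}
\sum_{i\leq l}\ln\sigma_i^2\leq-\sum_{i\leq l}w_i,\quad
w_i=\sum_{j=1}^k\ln\!\left(1+\frac{\xi_j}{s_{j,i}}\right).
\end{equation}
Such a weak majorization implies the same inequality for the sum of any increasing convex function~\cite{MOA}. With the function $t\mapsto-\frac12\ln(1-\e^t)$ on $t<0$, we obtain
\begin{equation}
I(U_1\!:\!U_k')\leq\sum_{i=1}^{2m}h(1/w_i).
\label{eq:step3}
\end{equation}

\subsection{Photon cost of one span}

We now relate the $s_{j,i}$ to the photon number. We drop the index $j$, order all eigenvalues decreasingly, and write $i^*=2m+1-i$.

The eigenvalues $\gamma_i$ of any physical matrix $\Gamma$ satisfy
\begin{equation}
\gamma_i\gamma_{i^*}\geq1 .
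\label{eq:pair}
\end{equation}
To see this, consider the subspaces spanned by the eigenvectors of indices $\geq i$ and $\geq i^*$. Their dimensions add up to $2m+1$, so there is a unit vector $r$ in the first such that $r'=\Omega r$ lies in the second. The uncertainty relation then gives $\gamma_i\gamma_{i^*}\geq(r^T\Gamma r)(r'^T\Gamma r')\geq(r^T\Omega r')^2=1$.

Let $P$ be the positive part of $V-2\id$. Equation~(\ref{eq:pair}) also applies to the eigenvalues $v_i$ of $V$, and implies
\begin{equation}
(v_i-2)_++(v_{i^*}-2)_+\leq v_i+v_{i^*}-2 .
\end{equation}
This is immediate if one of the two eigenvalues exceeds 2, and otherwise follows from $v_i+v_{i^*}\geq2$. Summing over pairs and using Eq.~(\ref{eq:budget}), we get $\tr P\leq4mN$.

Let $t_i^2$, with $t_i\geq0$, be the eigenvalues of $\tilde P=(\id+\Gamma)^{-1/2}P(\id+\Gamma)^{-1/2}$. Since $V+\Gamma\leq P+2(\id+\Gamma)$, we have
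\begin{equation}
s_i\leq t_i^2+2 .
\label{eq:st}
\end{equation}
The trace of a product of two positive matrices is at least the sum of the products of their oppositely ordered eigenvalues~\cite{MOA}. Hence
\begin{equation}
\tr P=\tr[\tilde P(\id+\Gamma)]\geq\sum_{i=1}^{2m}t_i^2(1+\gamma_{i^*}).
\label{eq:trace}
\end{equation}
By Eq.~(\ref{eq:pair}), $t_i^2\gamma_{i^*}+t_{i^*}^2\gamma_i\geq2t_it_{i^*}$, and we arrive at
\begin{equation}
\sum_{i=1}^m(t_i+t_{i^*})^2\leq4mN .
\label{eq:cost}
\end{equation}
The matrix $\Gamma$, which contains all the downstream stations, has disappeared. The cross terms $2t_it_{i^*}$ are the price of protecting more than $m$ quadratures against loss. They play, for an arbitrary multimode link, the role of the added noise of Ref.~\cite{Caves}.

\subsection{Accumulation along the link}

We set $c=2+\xi_{\max}/2$, $q_j=\xi_j/\Xi_k$, and $\bar t_i=\sum_{j\leq k}q_jt_{j,i}$. Using $\ln(1+u)\geq u/(1+u/2)$ and Eq.~(\ref{eq:st}), we find
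\begin{equation}
w_i\geq\Xi_k\sum_{j=1}^k\frac{q_j}{t_{j,i}^2+c}\geq\frac{\Xi_k}{\bar t_i^{\,2}+5c/4},
\label{eq:average}
\end{equation}
where the second inequality is derived in Appendix~\ref{app:average}. Equivalently,
\begin{equation}
\frac1{w_i}\leq a_i+\beta,\qquad a_i=\frac{\bar t_i^{\,2}}{\Xi_k},\quad\beta=\frac{5c}{4\Xi_k}.
\label{eq:abeta}
\end{equation}

The left-hand side of Eq.~(\ref{eq:cost}) is convex in the $t_i$, so the $\bar t_i$ obey the same inequality. The $m$ numbers $z_i=(\sqrt{a_i}+\sqrt{a_{i^*}})^2/4$ thus have an average of at most $N/\Xi_k$. We show in Appendix~\ref{app:two} that, at fixed $z_i$, it is best either to use a single quadrature or to use both equally:
\begin{equation}
h(a_i)+h(a_{i^*})\leq\max\{f_A(z_i),f_B(z_i)\}.
\label{eq:two}
\end{equation}
This is how configurations ``A'' and ``B'' emerge from the general problem. Since $\cC$ is concave and increasing,
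\begin{equation}
\sum_{i=1}^{2m}h(a_i)\leq m\,\cC(N/\Xi_k).
\label{eq:sumh}
\end{equation}

It remains to account for $\beta$. With $x=1/a$, one has
\begin{equation}
\frac1{h'(a)}=\frac{2(\e^x-1)}{x^2}\geq\frac2x+1+\frac x3\geq\frac52,
\label{eq:hprime}
\end{equation}
so that $h(a+\beta)\leq h(a)+2\beta/5$. We combine this with Eqs.~(\ref{eq:fano}), (\ref{eq:step1}), (\ref{eq:step2}), (\ref{eq:step3}), (\ref{eq:abeta}), and (\ref{eq:sumh}), and let $m\to\infty$. For every $k$ allowed by Eq.~(\ref{eq:tau}), this yields
\begin{equation}
C_E\leq\cC\!\left(\frac{N}{\Xi_k}\right)+\frac{c}{\Xi_k}+2g\!\left(\frac\epsilon4\right).
\label{eq:upper1}
\end{equation}

When the capacity itself is of order $1/\Xi$, another estimate is needed. For $0<\theta<1$, we have $a+\beta\leq\max\{a/(1-\theta),\beta/\theta\}$, and hence $h(a+\beta)\leq h[a/(1-\theta)]+h(\beta/\theta)$. Applying Eq.~(\ref{eq:sumh}) to the rescaled $a_i$ gives
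\begin{equation}
C_E\leq\cC\!\left(\frac{N}{(1-\theta)\Xi_k}\right)+2h\!\left(\frac\beta\theta\right)+2g\!\left(\frac\epsilon4\right).
\label{eq:upper2}
\end{equation}

\section{Loss management}
\label{se:loss}

\subsection{Long links}

We now derive Eq.~(\ref{eq:main}). We fix $\xi_{\max}$ and $N_0>0$, take any $N\geq N_0$, and let $\Xi\to\infty$. Let $k$ be the largest index such that $\Xi-\Xi_k\geq2c\ln\Xi$. Then $\Xi-\Xi_k\leq2c\ln\Xi+\xi_{\max}$. Moreover, $\ln(1+\xi_j)\geq\xi_j/c$ gives $\tau\leq\Xi^{-2}$. With $\theta=2\beta\ln\Xi$, the last two terms of Eq.~(\ref{eq:upper2}) are
\begin{equation}
2h(\beta/\theta)=-\ln(1-\Xi^{-2}),\quad 2g(\epsilon/4)=O\!\left(\frac{\ln\Xi}{\Xi^2}\right).
\end{equation}
They must be compared with $\cC(N/\Xi)\geq\cC(N_0/\Xi)$, which is at least of order $1/\Xi$.

The arguments of $\cC$ in Eqs.~(\ref{eq:lower}) and (\ref{eq:upper2}) differ from $N/\Xi$ by a factor $1+O(\ln\Xi/\Xi)$. Concavity gives $\cC(uy)\leq u\,\cC(y)$ for $u\geq1$. This proves Eq.~(\ref{eq:main}), for both $C$ and $C_E$, uniformly in $N\geq N_0$. Since Eq.~(\ref{eq:envelope}) implies $y\,\cC'(y)\leq1$, Eqs.~(\ref{eq:lower}) and (\ref{eq:upper1}) show that the absolute error is also $O(\ln\Xi/\Xi)$.

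The bounds are already close for moderate parameters. Take 100 spans of 10~dB, so that $\Xi=900$, and choose $k=96$. Equations~(\ref{eq:lower}) and (\ref{eq:upper1}) give, in nats per mode,
\begin{align}
0.106\leq C\leq C_E\leq0.120&\quad\text{for }N=100,\\
2.45\leq C\leq C_E\leq2.51&\quad\text{for }N=10^4 .
\end{align}
For $N=100$, using configuration ``A'' on every mode gives only $0.057$ according to Eq.~(\ref{eq:rhoA}).

\subsection{Optimum positions of the amplifiers}

Suppose that only the total attenuation $\alpha L=-\sum_j\ln\eta_j$ is fixed. Let $C^*$ be the supremum of $C$ over the number and positions of the stations. Any span can be subdivided by stations that do nothing, and this respects the photon constraint. As the subdivision is refined, $\xi_{\max}\to0$ and $\Xi\to\alpha L$. Our bounds thus give
\begin{equation}
C^*=\cC\!\left(\frac{N}{\alpha L}\right)\left[1+O\!\left(\frac{\ln\alpha L}{\alpha L}\right)\right].
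\end{equation}
At fixed $N$ and for $L\to\infty$, this becomes
\begin{equation}
\frac{C^*}{\ln2}\sim\frac{2N\ln2}{\alpha L}\quad\text{bits per mode}.
\label{eq:longhaul}
\end{equation}

The exponential decay found in Ref.~\cite{Lukanowski} under a total power constraint is therefore a property of links that treat all modes separately and alike. That work also obtained a rate $2N/(\alpha L\ln2)$ bits by restoring the signal amplitude, but the total power then grows without bound along the fiber. Equation~(\ref{eq:longhaul}) shows that a fraction $(\ln2)^2\simeq0.48$ of this rate, and no more, survives when the total power is bounded.

\subsection{Which amplifier should be used?}

To leading order, the answer can be read from Eq.~(\ref{eq:envelope}), with $y=N/\Xi$:
\begin{itemize}
\item For $y\geq y_3$, configuration ``B'' on all modes is optimal. No phase-sensitive scheme improves on it, despite its poorer noise figure.
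\item For $y_2<y<y_3$, the modes should be divided between the two configurations, operated at $y_2\Xi$ and $y_3\Xi$ photons per mode.
\item For $y_1\leq y\leq y_2$, configuration ``A'' on all modes is optimal.
\item For $y<y_1$, configuration ``A'' should be used on a fraction $y/y_1$ of the modes, the others being dark.
\end{itemize}
In the last regime each active mode has a unit signal-to-noise ratio. The same operating point is known to maximize the power efficiency of conventional submarine links~\cite{Sinkin}.

We can also determine what phase sensitivity is worth. Suppose that all stations are phase insensitive, i.e., that $X_j$ and $Y_j$ commute with $\Omega$. Then every $\Gamma_j$ commutes with $\Omega$, and $\Gamma_j\pm\ii\Omega\geq0$ implies $\Gamma_j\geq\id$. Equation~(\ref{eq:trace}) now gives $\sum_it_i^2\leq2mN$, so the average of the $2m$ numbers $a_i$ is at most $N/\Xi_k$. Equation~(\ref{eq:sumh}) thus holds with $\cC$ replaced by the concave envelope $\cC_B$ of $f_B$ alone. So does Eq.~(\ref{eq:lower}), by Eq.~(\ref{eq:rhoB}), and hence also Eq.~(\ref{eq:main}). From Appendix~\ref{app:envelope},
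\begin{equation}
\cC_B(y)=(\ln2)^2\,y\qquad\text{for }y\leq1/\ln2 .
\end{equation}
At long distance the best Gaussian link therefore carries exactly twice as much information as the best phase-insensitive one.

\section{Conclusions}

We have extended the loss management problem of Ref.~\cite{Ferrini} from one amplifier and one span to any number of spans and arbitrary multimode Gaussian amplifiers, with a photon constraint along the fiber. For long links the capacity is given by Eqs.~(\ref{eq:main}) and (\ref{eq:envelope}). It decays as the inverse of the distance, and is reached by combining the two elementary parametric amplifiers. Additional pumps and idlers, nonclassical inputs, collective receivers, and entanglement between the end points can only change the correction term.

For links of a few spans, we have obtained bounds rather than the exact capacity. Non-Gaussian stations, such as digital regenerators, are not subject to our upper bound, and the nonlinearity of the transmission fiber has been represented only through the power constraint.

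\appendix

\section{Details of the reduction}

\subsection{Singular stations}
\label{app:singular}

For a given code, replace each station by $X_\zeta=X+\zeta\id$ and $Y_\zeta=Y+\|X_\zeta\Omega X_\zeta^T-X\Omega X^T\|\,\id$. This pair obeys Eq.~(\ref{eq:cp}), and it is phase insensitive if $(X,Y)$ is. The matrix $X_\zeta$ is invertible for all small $\zeta>0$.

When $\zeta\to0$, the photon numbers converge to their original values. The characteristic function of the output converges pointwise for every input state, which implies convergence in trace norm~\cite{Cushen,LSW}. This extends to inputs entangled with $Q$, because finite sums of product operators are dense in trace norm. The error probability therefore converges. Our bounds on the left-hand side of Eq.~(\ref{eq:fano}) are continuous in $N$ and do not depend on the stations, so they also hold for the original code.

\subsection{Noise matrix of a lossy chain}
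\label{app:noise}

Consider any sequence of spans and stations, acting as $V\to TVT^T+Y$, and let $\chi$ be the product of its span transmissions. For $|b|\leq1$, set $d=\chi b+1-\chi$, so that $|d|\leq1$. We claim that
\begin{equation}
\Theta=Y+\ii\,(d\,\Omega-b\,T\Omega T^T)\geq0 .
\end{equation}
For the empty sequence, $\Theta=0$. Appending a station $(X',Y')$ leaves $d$ unchanged and gives
\begin{equation}
\Theta\to X'\Theta X'^T+Y'+\ii d\,(\Omega-X'\Omega X'^T).
\end{equation}
The added term is a convex combination of the two matrices in Eq.~(\ref{eq:cp}), and is thus positive. Appending a span changes $d$ into $\eta d+1-\eta$ and gives
\begin{equation}
\Theta\to\eta\,\Theta+(1-\eta)(\id+\ii\Omega),
\end{equation}
which is also positive. This proves the claim.

The choices $(\chi,b)=(1/2,-1)$ and $(2\tau,0)$ give the two inequalities of Eq.~(\ref{eq:tail}). The second also follows from the decomposition of Ref.~\cite{Namiki}.

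\subsection{Information lost in the extra displacement}
\label{app:extra}

The second part of the tail can be written as $\hat R\to T_b\hat R+Z\hat R_{\mathrm e}$, with an environment in the vacuum and $ZZ^T=Y_b$. Let $\Pi$ be the orthogonal projector on the range of $Z^T$, whose rank is at most $2m$. Let $\delta$ be an independent centered Gaussian vector of covariance $\epsilon\Pi$. Displacing the environment by $\delta$ displaces the output by $Z\delta$, which has covariance $\epsilon Y_b$. It thus produces $F'$.

A known displacement can be undone, so the chain rule gives
\begin{align}
I(M\!:\!FQ)&=I(M\!:\!F'Q|\delta)\leq I(M\delta\!:\!F'Q)\nonumber\\
&=I(M\!:\!F'Q)+I(\delta\!:\!F'Q|M).
\end{align}
For each message, the state of $F'Q$ is obtained from the coherent state $|\delta\rangle$ of the environment by a channel that does not depend on $\delta$. By data processing, the last term is at most the entropy of the mixture of these coherent states.

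After a passive transformation, this mixture occupies at most $2m$ modes. It contains on average $\epsilon\tr\Pi/4\leq m\epsilon/2$ photons. Since the thermal state maximizes the entropy at fixed photon number, its entropy is at most $2m\,g(\epsilon/4)$. This gives Eq.~(\ref{eq:step1}).

\section{Scalar optimizations}

\subsection{Average over the spans}
\label{app:average}

Define $\psi(u)=1-u/2$ for $0\leq u\leq1$ and $\psi(u)=1/(1+u^2)$ for $u\geq1$. Both pieces are convex and join with the same slope, so $\psi$ is convex. Moreover,
\begin{equation}
\frac1{u^2+5/4}\leq\psi(u)\leq\frac1{u^2+1}.
\end{equation}
Only $u\leq1$ needs checking. The upper bound follows from $(1+u^2)(1-u/2)=1-u(1-u)^2/2$, and the lower one from $(1-u/2)^{-1}\leq1+u\leq u^2+5/4$. Jensen's inequality for $\psi$, with $u_j=t_{j,i}/\sqrt c$ and weights $q_j$, gives Eq.~(\ref{eq:average}).

\subsection{One or two quadratures}
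\label{app:two}

Let $H(u)=h(u^2)$. We maximize $H(u)+H(u')$ over $0\leq u\leq u'$ with $u+u'=2\sqrt z$. For $u>0$,
\begin{equation}
r(u)\equiv\frac1{H'(u)}=u^3\big(\e^{1/u^2}-1\big)=\sum_{l\geq1}\frac{u^{3-2l}}{l!}.
\end{equation}
The first term is linear and all the others have a negative third derivative. Hence $r'$ is strictly concave.

Suppose that the maximum is reached for $0<u<u'$. Stationarity requires $r(u)=r(u')$, so that
\begin{equation}
0=\int_u^{u'}r'(s)\,\mathrm ds>\frac{u'-u}{2}\,[r'(u)+r'(u')].
\end{equation}
It follows that $H''(u)+H''(u')=-[r'(u)+r'(u')]/r(u)^2>0$, which is impossible at a maximum. The maximum is thus reached for $u=0$ or for $u=u'$. The corresponding values are $f_A(z)$ and $f_B(z)$, which proves Eq.~(\ref{eq:two}).

\subsection{Concave envelope}
\label{app:envelope}

By Eq.~(\ref{eq:hprime}), $1/h'$ is a strictly convex function of $x=1/a$ that diverges at both ends. The function $h$ is therefore first convex and then concave, and $ah'(a)=h(a)$ has at most one positive solution. By substitution, this solution is $a=1/\ln2$. The maximum of $h(a)/a$ is thus $\kappa_0=(\ln2)^2/2$.

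Let $h^*(\kappa)=\max_{a\geq0}[h(a)-\kappa a]$. It vanishes for $\kappa\geq\kappa_0$. For $0<\kappa<\kappa_0$ it is positive, and the maximum is reached at the point $a(\kappa)>1/\ln2$ where $h'=\kappa$. The lowest lines of slope $\lambda$ lying above $f_A$ and $f_B$ have intercepts $h^*(\lambda/4)$ and $2h^*(\lambda/2)$, respectively. The supporting line of $\cC$ is the higher of the two, so we study
\begin{equation}
\Delta(\lambda)=2h^*(\lambda/2)-h^*(\lambda/4).
\end{equation}

For $2\kappa_0\leq\lambda<4\kappa_0$, $\Delta$ is negative. For $\lambda<2\kappa_0$, its derivative is $a(\lambda/4)/4-a(\lambda/2)$. Now, for $a\geq1/\ln2$ and $q=\e^{1/(4a)}\leq2^{1/4}$,
\begin{equation}
\frac{h'(4a)}{h'(a)}=\frac{1+q+q^2+q^3}{16}<\frac12 .
\end{equation}
Hence $a(\lambda/4)<4a(\lambda/2)$, and $\Delta$ is strictly decreasing on $(0,2\kappa_0)$. It diverges as $\lambda\to0$, because $h^*(\kappa)=\frac12\ln(1/\kappa)+O(1)$.

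There is therefore a unique zero $\lambda_*$ in $(0,2\kappa_0)$. The supporting line touches $f_B$ for $\lambda<\lambda_*$ and $f_A$ for $\lambda_*<\lambda\leq4\kappa_0$. For $\lambda=\lambda_*$ it touches both, at $y_2=a(\lambda_*/4)/4$ and $y_3=a(\lambda_*/2)$. For $\lambda=4\kappa_0$ it passes through the origin and touches $f_A$ at $y_1$. This gives Eq.~(\ref{eq:envelope}).

\end{document}
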